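\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\usepackage{enumitem}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\defbold}{\textbf}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\inv}{^{-1}}
\newcommand{\grp}[1]{\langle #1 \rangle}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}

\begin{document}

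\title{Finding local fields in approximate rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every compactly generated locally compact ring is, modulo a nilpotent ideal, the direct product of finitely many simple algebras over local fields and a ring with arbitrarily small compact open ideals.  This yields a structure theorem for arbitrary infinite approximate subrings.  It solves K.~Krupi\'nski's classification problem, up to commensurability, for approximate subrings that generate a unital ring and remain infinite in each of its nonzero quotients.  As an application, a simple unital ring generated by a nontrivial approximate subring is finite-dimensional over its centre.
\end{abstract}

\maketitle

\section{Introduction}

\begin{flushright}
\begin{minipage}[t]{0.55\linewidth}\itshape\small
I saw Eternity the other night,\\
Like a great ring of pure and endless light

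\hfill\upshape (Henry Vaughan, \emph{The World}, 1650)
\end{minipage}
\end{flushright}

The sum-product phenomenon says that a subset of a ring needs a good reason to be almost closed under both addition and multiplication.  For finite sets, the reasons come from subrings and zero divisors.  For infinite sets there is a further reason, of a topological nature: a ball in a local field is almost closed under both operations, and so is its intersection with any dense subring.  The purpose of this article is to show that ideals, nilpotency and local fields account for all infinite examples.  The main step is a structure theorem for locally compact rings, which holds for connected and totally disconnected rings alike.

Rings are associative, but need not be commutative or unital.  Given subsets $X$ and $Y$ of a ring, write $X \cdot Y$ for the set of products and $\grp{X}$ for the subring generated by $X$.  An \defbold{approximate subring} is a subset $X$ such that $0 \in X = -X$ and such that $(X+X) \cup (X \cdot X)$ is covered by finitely many additive translates of $X$.  Two subsets are \defbold{commensurable} if each is covered by finitely many additive translates of the other.  A \defbold{model} of a ring $R$ is a homomorphism $f: R \rightarrow T$ with dense image, where $T$ is a locally compact ring.  Its \defbold{model sets} are the sets $f\inv(W)$, where $W$ is a compact symmetric neighbourhood of $0$; they are approximate subrings, and any two of them are commensurable.

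K.~Krupi\'nski posed the problem of classifying approximate subrings, finite and infinite (\cite[Problem~1.1]{Kru}).  He proved that every approximate subring $X$ is commensurable with a model set of some model of $\grp{X}$, and deduced that in positive characteristic $X$ is commensurable with a subring.  The finite case, which goes back in this generality to T.~Tao \cite{Tao}, is the subject of a recent structure theorem of Krupi\'nski and S.~Machado \cite{KM}.  The same authors describe approximate subrings that are uniformly discrete in a locally compact ring, with particular attention to real algebras, extending work of Y.~Meyer \cite{Meyer}.  For an infinite approximate subring with no ambient topology, the difficulty is to know which rings $T$ can occur in a model.  Our answer involves the following two classes.

\begin{definition}
A \defbold{local division ring} is a nondiscrete locally compact division ring.  A topological ring is \defbold{classical simple} if it is isomorphic to $\mathrm{M}_n(D)$ for some local division ring $D$ and $n \ge 1$, and \defbold{classical semisimple} if it is a finite, possibly empty, direct product of such rings.  A \defbold{classical ring} is a unital locally compact ring that is classical semisimple modulo a closed nilpotent ideal.

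A locally compact ring is \defbold{pro-discrete} if its compact open ideals form a base of neighbourhoods of $0$.
\end{definition}

Classical rings are Artinian, and they include all finite-dimensional unital algebras over local fields.  At the other extreme, a model set coming from a pro-discrete ring is commensurable with an ideal.

A locally compact ring $T$ is \defbold{compactly generated} if it is generated as a ring by a compact subset; the rings supplied by Krupi\'nski's theorem have this property.  The \defbold{discrete residual} $\Res(T)$ is the intersection of the open ideals of $T$.

\begin{theorem}[See Theorem~\ref{thm:structure}]\label{intro:structure}
Let $T$ be a compactly generated locally compact ring.  Then $T$ has a closed nilpotent ideal $N \subseteq \Res(T)$ such that
\[
T/N \cong A \times B,
\]
where $A = \Res(T)/N$ is classical semisimple and $B = T/\Res(T)$ is pro-discrete.  Consequently, every approximate subring $X$ is commensurable with a model set of a model $\grp{X} \rightarrow T$, where $T$ has this form.
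\end{theorem}

\begin{corollary}[See Section~\ref{subsec:structure}]\label{intro:prime}
Let $T$ be a compactly generated locally compact ring.
\begin{enumerate}[label=(\roman*)]
\item If $T$ is prime, then it is pro-discrete or classical simple.
\item If $T$ is nondiscrete, has nonzero multiplication and has no closed ideals other than $0$ and $T$, then it is classical simple.
\end{enumerate}
\end{corollary}

The classification of local division rings is due to van Dantzig, Pontryagin and Jacobson, and connected locally compact rings were described by Jacobson--Taussky \cite{JT}.  I.~Kaplansky \cite{Kap} began the study of general locally compact simple and primitive rings; see \cite{WarnerSimple} and the book \cite{WarnerBook} for later developments.  The criteria for finite-dimensionality in that theory involve hypotheses such as characteristic zero or the existence of a minimal left ideal, and Kaplansky showed by an example that some hypothesis is needed (compare Example~\ref{ex:triangular}).  Corollary~\ref{intro:prime} shows that compact generation is enough.  The situation is thus very different from that for groups, where the nondiscrete compactly generated simple locally compact groups fall into $2^{\aleph_0}$ local isomorphism classes (\cite{CFG}).

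Since every subring is an approximate subring, it is natural to classify approximate subrings $X$ relative to the ring $\grp{X}$.  Say that $X$ is \defbold{nondegenerate} if it has infinite image in every nonzero quotient of $\grp{X}$.  This is a qualitative form of the non-concentration hypotheses that appear in sum-product theorems.  Under this condition we obtain a complete classification.

\begin{theorem}[See Section~\ref{subsec:nondeg}]\label{intro:nondeg}
Let $R$ be a unital ring.  Every nondegenerate approximate subring generating $R$ is commensurable with a model set of a model $R \rightarrow T$, where $T$ is classical.  This model is unique up to isomorphism.

If $R$ has no nonzero finite quotient, one obtains in this way a bijection between the commensurability classes of nondegenerate approximate subrings generating $R$ and the isomorphism classes of models of $R$ in classical rings.
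\end{theorem}

(If $R$ has a nonzero finite quotient, there are no such approximate subrings.)  The theorem applies in particular to simple rings, where every infinite generating approximate subring is nondegenerate.  Call $X$ \defbold{trivial} if it is finite or commensurable with $\grp{X}$.

\begin{corollary}[See Section~\ref{subsec:nondeg}]\label{intro:simple}
Let $R$ be a simple unital ring with centre $k$.  If $R$ is generated by a nontrivial approximate subring, then $R$ has a finite basis $b_1,\dots,b_d$ over $k$.  In that case the commensurability classes of nontrivial approximate subrings generating $R$ are represented, without repetition, by the sets
\[
\Lambda b_1 + \dots + \Lambda b_d,
\]
where we take one model set $\Lambda$ for each isomorphism class of models of $k$ in a nonzero commutative classical ring.
\end{corollary}

Nilpotent elements cannot be avoided in the model, even when $R$ is a field.  For instance, if $\tau \in \bR$ is transcendental, then
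\[
\{g \in \bQ(t) \mid |g(\tau)| \le 2, \ |g'(\tau)| \le 2\}
\]
is an approximate subring, whose model takes values in $\bR[\varepsilon]/(\varepsilon^2)$.

A subring $\Lambda$ of $R$ is \defbold{commensurated} if it has finite index in $\Lambda + r\Lambda + \Lambda r$ for all $r \in R$.  The next corollary is a special case of the previous one.

\begin{corollary}[See Section~\ref{subsec:nondeg}]\label{intro:commensurated}
In a finitely generated simple unital ring, every commensurated subring is finite or of finite index.
\end{corollary}

For commutative rings we can dispense with nondegeneracy, because the local fields separate from the rest of the structure.  Say that a subset $Y$ of a ring $R$ is of \defbold{nilpotent type} if $I^n \subseteq Y \subseteq I$ for some ideal $I$ of $R$ and some $n \ge 1$.

\begin{theorem}[See Section~\ref{subsec:commutative}]\label{intro:commutative}
Let $X$ be an approximate subring generating a commutative ring $R$.  Then $X$ is commensurable with $\Lambda \cap Y$, where $\Lambda$ is a model set of a model of $R$ in a commutative classical ring and $Y$ is an approximate subring of $R$ of nilpotent type.
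\end{theorem}

For degenerate approximate subrings of noncommutative rings, Theorem~\ref{intro:structure} gives a structure theorem but not a list, since we do not classify the nilpotent extensions that can occur.  Such a list would have to include all almost invariant subsets for all actions of finitely generated groups: see Example~\ref{ex:wild}.  Our results are also qualitative, so they give no information on finite approximate subrings.  This leads to the following question.

\begin{question}
Suppose that $(X+X) \cup (X \cdot X)$ is covered by $K$ translates of $X$.  Can the model in Theorem~\ref{intro:structure} be chosen so that the nilpotency index of $N$ is bounded in terms of $K$?
\end{question}

The proof of Theorem~\ref{intro:structure} treats a compact open subgroup of a module as an analogue of a set of vertices with finite boundary in a graph.  Finiteness of the boundary first gives chain conditions on closed submodules; here we adapt arguments of Caprace--Monod \cite{CM} and Reid--Wesolek \cite{RW} for locally compact groups.  It then gives a substitute for Schur's lemma (Proposition~\ref{prop:schur}), which produces a division ring inside $T$.  That step is a linear counterpart of H.~Hopf's use of commuting left and right translations in the theory of ends of groups \cite{Hopf}.

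\subsection*{Structure of the article}

Section~\ref{sec:prelim} collects standard facts on locally compact rings.  In Section~\ref{sec:modules} we introduce boundaries of submodules and apply them to compact, discrete and topologically simple modules.  The structure of compactly generated rings is obtained in Section~\ref{sec:rings}, and the results on approximate subrings are proved in Section~\ref{sec:approx}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and standard facts}

Locally compact spaces are Hausdorff, and ideals are two-sided unless stated otherwise.  We write $XY$ for the additive group generated by $X \cdot Y$, and similarly for powers $X^n$.  A nonzero ring $T$ is \defbold{prime} if $xTy \neq 0$ for all nonzero $x,y \in T$.  Nonzero ideals of a prime ring are prime rings, and so are the rings $eTe$ for nonzero idempotents $e$.  We refer to \cite{Herstein} for the Jacobson density theorem, the lifting of idempotents modulo nilpotent ideals and the theory of central simple algebras.

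Every locally compact abelian group is isomorphic to $\bR^d \times H$, where $H$ has a compact open subgroup (\cite[Theorem~24.30]{HR}).  In particular, the identity component has a largest compact subgroup, with quotient $\bR^d$.  A totally disconnected locally compact group has a base of neighbourhoods of the identity consisting of compact open subgroups.  A continuous surjective homomorphism from a $\sigma$-compact locally compact group to a locally compact group is open (\cite[Theorem~5.29]{HR}); we use this freely, noting that compactly generated rings are $\sigma$-compact.

A local division ring $D$ is finite-dimensional over its centre, which is a local field, and every locally compact vector space over $D$ is topologically isomorphic to $D^n$ for some finite $n$ (see \cite[Chapter~I]{Weil}).  Continuity of inversion in a locally compact division ring is automatic (\cite{Ellis}).

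\begin{lemma}\label{lem:span}
Let $V$ be a locally compact abelian group and let $Q$ be a relatively compact subset that is a union of subgroups.  Then $Q$ generates a relatively compact subgroup.
\end{lemma}

\begin{proof}
Write $V = \bR^d \times H$ and let $U$ be a compact open subgroup of $H$.  Every relatively compact subgroup of $V$ lies in $H$ and has finite image in $H/U$.  So the image of $Q$ in $H/U$ is a finite set of torsion elements, and it generates a finite group.
\end{proof}

\subsection{Classical rings}

The first lemma is well known (compare \cite{Kap,WarnerSimple}); we include the short proof.

\begin{lemma}\label{lem:corner}
Let $T$ be a prime locally compact ring with an idempotent $e$ such that $D = eTe$ is a nondiscrete division ring.  Then $T$ is classical simple.
\end{lemma}

\begin{proof}
Both $D$ and $Te$ are closed in $T$.  Thus $D$ is a local division ring and $Te$ is a right vector space over $D$ of finite dimension, say $n$.  Given $0 \neq x \in Te$, the subset $eTx$ of $D$ is nonzero, so $e \in Tx$.  Hence $Te$ is a simple left $T$-module; it is faithful because $T$ is prime, and its endomorphisms are the right multiplications by elements of $D$.  By the density theorem, $T \cong \End_D(Te)$ as abstract rings, with $e$ of rank one.  Choose matrix units $e_{ij} \in T$ with $e_{11} = e$.  The isomorphism $x \mapsto (e_{1i}xe_{j1})$ from $T$ to $\mathrm{M}_n(D)$ is continuous, and so is its inverse $(d_{ij}) \mapsto \sum e_{i1}d_{ij}e_{1j}$.
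\end{proof}

\begin{lemma}\label{lem:classical}
Let $T$ be a classical ring.  Then $T$ is Artinian and compactly generated, and has no proper open ideal and no nonzero compact ideal.
\end{lemma}

\begin{proof}
Let $N$ be a closed nilpotent ideal such that $A = T/N$ is classical semisimple.  Put $N_0 = T$ and $N_i = \ol{N^i}$ for $i \ge 1$.  Each layer $N_i/N_{i+1}$ is a locally compact unital $A$-module on either side, hence a finite direct sum of finite-dimensional vector spaces over local division rings.  So the layers have finite length and have no nonzero compact submodules.  It follows that $T$ is Artinian, and that a compact ideal lies in every $N_i$ and is therefore zero.  An open ideal maps onto $A$, so it contains a unit.

A local division ring is generated by a compact neighbourhood of $0$ together with one element of absolute value greater than $1$, so $A$ is compactly generated.  Lifting a compact generating set of $A$, and a finite set of module generators of each layer, we obtain a compact generating set of $T$.
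\end{proof}

\section{Modules over compactly generated rings}\label{sec:modules}

In this section $T$ is a unital locally compact ring, generated by a compact set $S$ containing $1$.  A \defbold{module} is a locally compact abelian group with a jointly continuous unital action of $T$.  A nonzero module is \defbold{topologically simple} if it has no closed submodules other than $0$ and itself.

\subsection{Boundaries of submodules}

In order to treat one-sided and two-sided ideals together, we start in a slightly more general setting.  Let $V$ be a totally disconnected locally compact abelian group and let $U$ be a compact open subgroup.  Let $\Sigma$ be a set of continuous endomorphisms of $V$, including the identity, such that $\bigcup_{\sigma \in \Sigma}\sigma(U)$ is relatively compact.  By Lemma~\ref{lem:span}, this union generates a compact open subgroup $\Sigma U$.  Given a closed $\Sigma$-invariant subgroup $Y$, define its \defbold{boundary} $\partial Y$ to be the image of $Y \cap \Sigma U$ in the finite group $\Sigma U/U$.

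If $V$ is a totally disconnected left module, we take $\Sigma$ to be the action of $S$; the invariant subgroups are then the submodules.  If $V = T$, we can instead take $\Sigma$ to consist of both the left and the right multiplications by elements of $S$; the invariant subgroups are then the ideals.

The next two lemmas are modelled on \cite[Proposition~2.5]{CM} and \cite[Theorem~1.3]{RW}, where the role of the boundary is played by the local action on a Cayley--Abels graph.

\begin{lemma}\label{lem:boundary}
Let $V$, $U$ and $\Sigma$ be as above.
\begin{enumerate}[label=(\roman*)]
\item If $Y \subseteq Z$ are closed invariant subgroups with $\partial Y = \partial Z$, then $Y + (Z \cap U)$ is a closed invariant subgroup.
\item Let $\mc{F}$ be a nonempty family of closed invariant subgroups.  If $\mc{F}$ is directed downwards, then some member has the same boundary as $\bigcap \mc{F}$.  If $\mc{F}$ is directed upwards, then some member has the same boundary as $\ol{\bigcup \mc{F}}$.
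\item If $\mc{F}$ is directed downwards and $\bigcap \mc{F} = 0$, then $Z \cap U$ is invariant for some $Z \in \mc{F}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the subgroup is closed since $Z \cap U$ is compact.  Let $z \in Z \cap U$ and $\sigma \in \Sigma$.  Then $\sigma(z) \in Z \cap \Sigma U$, so $\sigma(z) = y+u$ with $y \in Y$ and $u \in U$, and necessarily $u \in Z$.

For (ii), consider the finitely many cosets of $U$ in $\Sigma U$.  They are compact, so a coset that misses the intersection of a downwards directed family misses one of its members.  They are open, so a coset that meets the closure of the union of a family meets one of its members.  Both assertions follow by directedness.

Part (iii) follows from (ii) and the case $Y=0$ of (i).
\end{proof}

\begin{lemma}\label{lem:series}
Every totally disconnected left module $V$ has a finite series of closed submodules in which each factor is compact, discrete or topologically simple.
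\end{lemma}

\begin{proof}
Let $\mc{C}$ be a maximal chain of closed submodules.  By maximality, $\mc{C}$ is stable under intersections and closures of unions.  The map $\partial$ is monotone and takes finitely many values, so its fibres divide $\mc{C}$ into finitely many intervals.  By Lemma~\ref{lem:boundary}(ii), each of these has a least element $Y_i$ and a greatest element $Z_i$, giving a series
\[
0 = Y_1 \subseteq Z_1 \subsetneq Y_2 \subseteq Z_2 \subsetneq \dots \subsetneq Y_m \subseteq Z_m = V.
\]
The factors $Y_{i+1}/Z_i$ are topologically simple, again by maximality.  By Lemma~\ref{lem:boundary}(i) we can insert $Y_i + (Z_i \cap U)$ between $Y_i$ and $Z_i$, which divides $Z_i/Y_i$ into a compact factor and a discrete factor.
\end{proof}

\subsection{Compact and discrete modules}

Note that for every closed ideal $P$ of $T$, the image of $\Res(T)$ in $T/P$ is contained in $\Res(T/P)$.  Part (i) of the next proposition is the analogue of \cite[Corollary~4.1]{CM}.

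\begin{prop}\label{prop:residual}
The discrete residual of $T$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $T/\Res(T)$ is pro-discrete.
\item $\Res(T)^5$ annihilates every compact or discrete module, whether left or right.
\end{enumerate}
\end{prop}

\begin{proof}
For (i) we may assume $\Res(T)=0$, so that $T$ is totally disconnected.  Given a compact open subgroup $U$, apply Lemma~\ref{lem:boundary}(iii) to the family of open ideals.  We obtain a compact open ideal contained in $U$.

For (ii), let $P$ be the intersection of the open left ideals.  If $J$ is an open left ideal and $t \in T$, then $\{x \mid xt \in J\}$ is an open left ideal; hence $P$ is a closed ideal.  We claim that $\Res(T)^5 \subseteq P$.  To prove this we may assume $P=0$.  Then $T$ is totally disconnected, and by Lemma~\ref{lem:boundary}(iii) it has a compact open left ideal $J$.  Define
\[
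J_0 = J, \qquad J_{n+1} = \{x \in T \mid x \cdot S \subseteq J_n\}.
\]
This is a descending sequence of left ideals, which are open because $S$ is compact.  Its intersection $K$ is a compact ideal.  Each $J/J_n$ is a finite module, so its annihilator is an open ideal; thus $\Res(T)J \subseteq K$.  On the other hand $JT$ is an open ideal, so it contains $\Res(T)$.  Therefore
\[
\Res(T)^2 \subseteq \Res(T)JT \subseteq K.
\]
For each open subgroup $W$ of $T$, the set $\{x \in T \mid KxK \subseteq W\}$ is an ideal, and it is open because $K$ is compact.  Hence $K\Res(T)K = 0$.  We conclude that $\Res(T)^5 = 0$, proving the claim.

In a discrete left module every element has open annihilator, so the module is annihilated by $\Res(T)^5$.  Now let $V$ be a compact right module and let $\chi$ be a continuous character of $V$.  The set $\{t \in T \mid \chi(Vt) = \{1\}\}$ is a left ideal.  It is open, since $V$ is compact and the circle group has no small subgroups.  So it contains $\Res(T)^5$, and as the characters separate points, $\Res(T)^5$ annihilates $V$.  The two remaining cases follow by passing to the opposite ring.
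\end{proof}

\subsection{A substitute for Schur's lemma}

A nonzero continuous endomorphism of a topologically simple module is injective and has dense image, but there is no general reason for it to be surjective.  The following criterion tests surjectivity on a single vector.

\begin{prop}\label{prop:schur}
Let $V$ be a totally disconnected, topologically simple left module that is neither compact nor discrete, and let $0 \neq v \in V$.  Then $v$ has a neighbourhood $\Omega$ such that every continuous module endomorphism $\varphi$ of $V$ with $\varphi(v) \in \Omega$ is bijective.
\end{prop}

\begin{proof}
Let $U_0$ be a compact open subgroup of $V$ and put $U_{n+1} = SU_n$.  This is an ascending sequence of compact open subgroups, whose union is an open submodule.  Since $V$ is not discrete, the union is nonzero, and hence it is $V$.

The submodule $Tv$ is dense, so there is a set $F = \{t_1v,\dots,t_kv\}$ of representatives for the cosets of $U_0$ in $U_1$, with $t_i \in T$.  By induction on $n$,
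\begin{equation}\label{eq:layers}
U_{n+1} = U_n + S^nF \qquad (n \ge 0),
\end{equation}
where $S^0 F$ denotes the group generated by $F$.  Set
\[
\Omega = \{w \in V \mid t_i(v-w) \in U_0 \text{ for } 1 \le i \le k\}.
\]

Suppose that $\varphi(v) \in \Omega$ and put $\psi = \mathrm{id} - \varphi$.  Then $\psi(F) \subseteq U_0$.  Since $\psi$ commutes with the action of $S$, it follows that $\psi(S^nF) \subseteq U_n$ for all $n$.  By compactness there is $m$ such that $\psi(U_0) \subseteq U_m$.  Using (\ref{eq:layers}) and induction, we obtain
\[
\psi(U_{n+1}) \subseteq U_{\max(m,n)} \qquad (n \ge 0).
\]
Thus $\psi$ preserves $U_m$ and acts nilpotently on $U_n/U_m$ for every $n \ge m$.  Consequently $\varphi$ induces a bijection of $V/U_m$.

In particular $\varphi\inv(U_m) = U_m$, so $\varphi(V) \cap U_m = \varphi(U_m)$ is compact.  As $U_m$ is open, this shows that the submodule $\varphi(V)$ is closed.  Moreover $\varphi \neq 0$, because $V$ is not compact and so $V/U_m \neq 0$.  By topological simplicity, $\varphi(V) = V$ and $\ker\varphi = 0$.
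\end{proof}

\section{Compactly generated rings}\label{sec:rings}

\subsection{Prime rings}

We first deal with the case in which the division ring has to be found.

\begin{prop}\label{prop:prime}
Let $T$ be a unital, prime, compactly generated locally compact ring such that $\Res(T) \neq 0$.  Then $T$ is classical simple.
\end{prop}

\begin{proof}
As $T$ is prime, $\Res(T)^5$ is a nonzero ideal, and it has zero annihilator on either side.  By Proposition~\ref{prop:residual}(ii),
\begin{equation}\label{eq:nocompact}
\text{no nonzero one-sided ideal of $T$ is compact or discrete.}
\end{equation}

Suppose first that the identity component $T_0$ is nonzero.  Its largest compact subgroup is invariant under all continuous additive endomorphisms of $T$, so it is an ideal, and it vanishes by (\ref{eq:nocompact}).  Thus $T_0 \cong \bR^d$ is a finite-dimensional real algebra.  It is prime, being a nonzero ideal of $T$, so by Wedderburn's theorem it is classical simple.  Its identity element $e$ satisfies $T_0(1-e)=0$, whence $e=1$ and $T = T_0$.

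From now on we assume that $T$ is totally disconnected.  Fix a compact open subgroup $U$ and a compact generating set $S$ containing $1$.  We will verify the hypothesis of Lemma~\ref{lem:corner} in three steps.

\medskip
\emph{Step 1: there are minimal nonzero closed left and right ideals.}
Consider a chain of nonzero closed left ideals.  If its intersection were zero, then by Lemma~\ref{lem:boundary}(iii) there would be a member $Z$ such that $Z \cap U$ is a left ideal.  By (\ref{eq:nocompact}) we would have $Z \cap U = 0$, so $Z$ would be discrete, contradicting (\ref{eq:nocompact}).  Zorn's lemma therefore gives a minimal nonzero closed left ideal $L$.  By symmetry there is a minimal nonzero closed right ideal $L'$.

\medskip
\emph{Step 2: we have $L = Te$, where $e$ is an idempotent and $eTe$ is a division ring.}
Since $T$ is prime, we can choose a nonzero element $v$ of $L'L \subseteq L \cap L'$.  For every nonzero $w \in L'$, the right ideal $wT$ is dense in $L'$.  So the closure of the subgroup $wL = wTL$ contains $L'L$, and in particular
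\begin{equation}\label{eq:dense}
v \in \ol{wL} \qquad (0 \neq w \in L').
\end{equation}
By (\ref{eq:nocompact}), Proposition~\ref{prop:schur} applies to the module $L$ and the vector $v$.  Let $\Omega$ be the resulting neighbourhood of $v$ in $L$.

For $x \in L$, let $\varphi_x$ be the endomorphism $z \mapsto zx$ of $L$.  We claim that $\varphi_x$ is zero or bijective.  Indeed, if $\varphi_x \neq 0$ then it is injective by minimality of $L$, so $vx$ is a nonzero element of $L'$.  By (\ref{eq:dense}) there is $y \in L$ such that $vxy \in \Omega$.  Then $\varphi_y \circ \varphi_x$ is bijective.  In particular $\varphi_y$ is nonzero, hence injective, and it follows that $\varphi_x$ is surjective.

Since $L^2 \neq 0$, there is $x \in L$ such that $\varphi_x$ is bijective.  Take $e \in L$ with $ex = x$.  For all $z \in L$ we have $\varphi_x(ze) = \varphi_x(z)$, so $ze = z$.  Thus $e$ is a nonzero idempotent and $L = Te$.  If $0 \neq d \in eTe$, then $\varphi_d(e) = d \neq 0$, so there is $z \in L$ with $zd = e$; now $ez$ is a left inverse of $d$ in $eTe$.  Hence $eTe$ is a division ring.

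\medskip
\emph{Step 3: the ring $eTe$ is not discrete.}
Let $Q = SU \setminus U$, which is a compact open set not containing $0$.  We observe that every nonzero left ideal meets $Q$.  Otherwise its closure $Z$ would also miss $Q$, so that $Z \cap U = Z \cap SU$ would be a left ideal, and we would contradict (\ref{eq:nocompact}) as in Step~1.

The right ideal $eT$ is not discrete, so it contains a net $(y_\alpha)$ of nonzero elements converging to $0$.  The left ideal $Ly_\alpha$ contains $ey_\alpha = y_\alpha$, so there is $x_\alpha \in L$ with $x_\alpha y_\alpha \in Q$.  After passing to a subnet, $x_\alpha y_\alpha$ converges to some $q \in Q$.  Suppose that $eTe$ is discrete.  For each $z \in L$, the net $(y_\alpha z)$ lies in $eTe$ and converges to $0$, so it is eventually zero.  Therefore
\[
qz = \lim_\alpha x_\alpha(y_\alpha z) = 0.
\]
Thus $qTe = 0$ with $q$ and $e$ nonzero, which is impossible in a prime ring.  So $eTe$ is not discrete, and Lemma~\ref{lem:corner} completes the proof.
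\end{proof}

\subsection{The general case}\label{subsec:structure}

We can now prove the structure theorem.

\begin{theorem}\label{thm:structure}
Let $T$ be a compactly generated locally compact ring.  Then $B = T/\Res(T)$ is pro-discrete.  Moreover, there is a continuous homomorphism $\rho$ from $T$ to a classical semisimple ring $A$, such that $\rho(\Res(T)) = A$ and the ideal $N = \Res(T) \cap \ker\rho$ is nilpotent.  The induced map $T/N \rightarrow A \times B$ is an isomorphism of topological rings.
\end{theorem}

\begin{proof}
The last assertion follows from the preceding ones, since the map is a continuous bijection and $T$ is $\sigma$-compact.  For those assertions we may assume that $T$ is unital.  Indeed, the ring $T^+ = \bZ \oplus T$ obtained by adjoining an identity is compactly generated, contains $T$ as an open ideal, and satisfies $\Res(T^+) = \Res(T)$.  The ring $B$ is then pro-discrete by Proposition~\ref{prop:residual}(i).

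Let $T_0$ be the identity component of $T$ and let $C$ be the largest compact subgroup of $T_0$.  We refine the series $0 \subseteq C \subseteq T_0 \subseteq T$ of left modules, using a maximal chain of $T$-invariant real subspaces of $T_0/C$, and using Lemma~\ref{lem:series} for $T/T_0$.  Let $V_1,\dots,V_n$ be the factors of the resulting series and let $P_i$ be the annihilator of $V_i$, which is a closed ideal.

Suppose that $V_i$ is neither compact nor discrete.  For every ideal $I \not\subseteq P_i$, the submodule $IV_i$ is then dense in $V_i$.  (For the factors of $T_0/C$, note that $IV_i$ is a real subspace.)  It follows that $T/P_i$ is prime.  By Proposition~\ref{prop:prime}, either $\Res(T) \subseteq P_i$ or $T/P_i$ is classical simple.

Let $\mc{P}$ be the set of those ideals $P_i$ for which $T/P_i$ is classical simple, and let
\[
\rho: T \rightarrow A := \prod_{P \in \mc{P}} T/P
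\]
be the natural map.  The members of $\mc{P}$ are maximal ideals, so $\rho$ is surjective by the Chinese remainder theorem.  No $P \in \mc{P}$ contains $\Res(T)$, because a classical simple ring has no compact open ideal and so is not a quotient of $B$.  Thus $\rho(\Res(T))$ is an ideal of $A$ with nonzero projection to each simple factor, which means that it is all of $A$.

Finally, $N^5$ annihilates the compact and discrete factors $V_i$ by Proposition~\ref{prop:residual}(ii), and $N$ annihilates the remaining factors.  Hence $N^{5n} = N^{5n}T = 0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{intro:prime}]
If $T$ is prime then $N=0$, so $T \cong A \times B$.  A prime ring has no nontrivial direct product decomposition, and (i) follows.  Under the hypotheses of (ii), every nonzero ideal is dense, so the closure of a product of two nonzero ideals contains $T^2 \neq 0$.  Thus $T$ is prime.  It has no proper open ideal, so it is not pro-discrete, and we conclude by (i).
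\end{proof}

The theorem also has a consequence for rings that are not compactly generated.

\begin{corollary}\label{cor:general_prime}
Let $T$ be a prime locally compact ring that is not classical simple.  Then $T$ is a directed union of open subrings, each of which is pro-discrete modulo a closed nilpotent ideal.
\end{corollary}

\begin{proof}
The ring $T$ is the directed union of its compactly generated open subrings.  Let $T_1$ be one of these and let $\rho$, $A$ and $N$ be given by Theorem~\ref{thm:structure} for $T_1$; we must show that $A=0$.  If not, lift a primitive idempotent of $A$ to an idempotent $e \in \Res(T_1)$.  By Proposition~\ref{prop:residual}(ii), the element $e = e^5$ annihilates the discrete $T_1^+$-module $T/T_1$.  Hence $eTe = eT_1e \subseteq \Res(T_1)$.  The ring $eTe$ is prime, so its nilpotent ideal $eTe \cap N$ is zero.  Thus $\rho$ identifies $eTe$ with the local division ring $\rho(e)A\rho(e)$, and Lemma~\ref{lem:corner} gives a contradiction.
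\end{proof}

\begin{example}\label{ex:triangular}
Let $T$ be the ring of $\bN \times \bN$ matrices over $\bF_p$ with only finitely many nonzero entries below the diagonal.  It is a locally compact ring in which the upper triangular matrices, with the product topology, form a compact open subring.  Every nonzero ideal contains the finitely supported matrices, and so is dense.  However $T$ is not Artinian.  Thus compact generation cannot be omitted from Corollary~\ref{intro:prime}.
\end{example}

\section{Approximate subrings}\label{sec:approx}

\subsection{Models}

Let $f: R \rightarrow T$ be a model and let $W$ be a neighbourhood of $0$ in $T$.  Since $f(R)$ is dense, every compact subset of $T$ is covered by finitely many sets $f(r)+W$ with $r \in R$.  It follows that a subset $Y$ of $R$ is covered by finitely many translates of a model set if and only if $f(Y)$ is relatively compact.  This justifies the assertions on model sets made in the introduction.  Two models $f: R \rightarrow T$ and $f': R \rightarrow T'$ are \defbold{isomorphic} if $f' = \theta \circ f$ for some isomorphism $\theta: T \rightarrow T'$ of topological rings.

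We use the following existence theorem.

\begin{theorem}[Krupi\'nski \cite{Kru}]\label{thm:kru}
Let $X$ be an approximate subring and write $4X = X+X+X+X$.  Then there are a locally compact ring $T$, a homomorphism $f: \grp{X} \rightarrow T$ and a neighbourhood $W$ of $0$ in $T$, such that $f(X)$ is relatively compact and $f\inv(W) \subseteq 4X + X \cdot 4X$.  The latter set is covered by finitely many additive translates of $X$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{intro:structure}]
The first assertion is contained in Theorem~\ref{thm:structure}.  For the second, take $f$ and $T$ as in Theorem~\ref{thm:kru} and replace $T$ with the closure of the image of $f$.  Then $f$ is a model whose model sets are commensurable with $X$.  A compact neighbourhood of $0$ containing $f(X)$ generates a subring that is both open and dense, so $T$ is compactly generated.
\end{proof}

\subsection{The nondegenerate case}\label{subsec:nondeg}

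\begin{proof}[Proof of Theorem~\ref{intro:nondeg}]
Let $X$ be a nondegenerate approximate subring generating $R$, and let $f: R \rightarrow T$ be a model as in Theorem~\ref{intro:structure}.  By density, $f(1)$ is an identity for $T$.  If $J$ is an open ideal of $T$, then $X$ has finite image in $R/f\inv(J)$; hence $f\inv(J) = R$ and $J=T$.  Thus $\Res(T) = T$, and $T$ is classical.

For uniqueness, let $f: R \rightarrow T$ and $f': R \rightarrow T'$ be models in classical rings with commensurable model sets.  Then a subset of $R$ has relatively compact image under $f$ if and only if it does under $f'$.  Let $G$ be the closure of $\{(f(r),f'(r)) \mid r \in R\}$ in $T \times T'$, with projections $\pi: G \rightarrow T$ and $\pi': G \rightarrow T'$.  If $Q$ is a relatively compact open subset of $T$, then
\[
\pi\inv(Q) \subseteq \ol{Q} \times \ol{f'(f\inv(Q))},
\]
which is compact.  So $\pi$ is a proper map; having dense image, it is surjective.  The same holds for $\pi'$.  Now $\pi'(\ker\pi)$ is a compact ideal of $T'$, so it is zero by Lemma~\ref{lem:classical}.  Hence $\pi$ is injective, and by symmetry so is $\pi'$.  Both are therefore isomorphisms of topological rings, and $f' = \pi' \circ \pi\inv \circ f$.

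Finally, suppose that $R$ has no nonzero finite quotient and let $f: R \rightarrow T$ be a model in a classical ring.  By Lemma~\ref{lem:classical} there is a compact symmetric neighbourhood $W$ of $0$ whose interior generates $T$.  We show that $X = f\inv(W)$ generates $R$ and is nondegenerate.  The closure of $f(X)$ contains the interior of $W$, so $f(\grp{X})$ is dense in $T$.  Hence $R = \grp{X} + X = \grp{X}$.  Next, let $I$ be an ideal of $R$ such that $X \subseteq F + I$ for a finite set $F$.  Then finitely many translates of $\ol{f(I)}$ cover the interior of $W$, so $\ol{f(I)}$ is an open ideal.  By Lemma~\ref{lem:classical} it equals $T$.  Thus $R = X + I = F + I$, so $R/I$ is finite and $I = R$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{intro:simple}]
Suppose that $R$ is generated by a nontrivial approximate subring.  Then $R$ is infinite, so it has no nonzero finite quotient, and a generating approximate subring is nondegenerate exactly when it is infinite.  A model set is commensurable with $R$ exactly when the target of the model is compact, which for a classical ring means zero.  By Theorem~\ref{intro:nondeg}, the classes to be described thus correspond to the models $f: R \rightarrow T$ with $T$ classical and nonzero.

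Take such a model.  Composing $f$ with a surjection from $T$ to a classical simple ring, we obtain a unital, hence injective, homomorphism from $R$ to a finite-dimensional algebra over a field.  So $R$ satisfies a standard polynomial identity.  By Kaplansky's theorem, a primitive ring satisfying such an identity is finite-dimensional over its centre (\cite[Chapter~6]{Herstein}).  Let $b_1,\dots,b_d$ be a basis of $R$ over $k$.

Identify $R$ with its image in $T$.  By density, the centraliser of $R$ in $T$ is the centre $Z$ of $T$; in particular $k \subseteq Z$.  Since $R$ is central simple over $k$, we have
\[
T \cong R \otimes_k Z = Zb_1 \oplus \dots \oplus Zb_d.
\]
Every $k$-linear endomorphism of $R$ has the form $x \mapsto \sum_i r_ixr'_i$ with $r_i,r'_i \in R$.  Applying this to the coordinate functions, we see that the coordinate maps $T \rightarrow Z$ are continuous.  Hence the displayed sum is topological and $k$ is dense in $Z$.  The same decomposition holds for the classical semisimple quotient $A$ of $T$.  So $Z$ maps onto the centre of $A$, which is a finite product of local fields, with nilpotent kernel.  Thus $k \rightarrow Z$ is a model in a nonzero commutative classical ring.

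Conversely, given such a model $k \rightarrow Z$, equip $R \otimes_k Z \cong Z^d$ with the product topology.  Modulo a closed nilpotent ideal, this ring is a finite product of central simple algebras over local fields.  So it is classical, with centre $Z$, and it contains $R$ as a dense subring.  The two constructions are mutually inverse up to isomorphism.  Finally, if $\Lambda$ is a model set of $k \rightarrow Z$, then $\Lambda b_1 + \dots + \Lambda b_d$ is a model set of $R \rightarrow R \otimes_k Z$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{intro:commensurated}]
Let $F$ be a finite symmetric generating set of the simple unital ring $R$, and suppose that $\Lambda$ is an infinite commensurated subring of infinite index.  Then $\Lambda \cup F$ is a nontrivial approximate subring generating $R$.  By Corollary~\ref{intro:simple}, $R$ has a finite basis $b_1,\dots,b_d$ over its centre $k$.  Let $k_0$ be the subring of $k$ generated by the coordinates of the elements of $F$ and of the products $b_ib_j$.  Then $\sum_i k_0b_i$ is a subring containing $F$, so $k_0 = k$.  A field that is finitely generated as a ring is finite.  Hence $R$ is finite, a contradiction.
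\end{proof}

\subsection{The commutative case}\label{subsec:commutative}

In a commutative ring, a compact quotient lying above a nilpotent ideal can be exchanged for a compact ideal lying below one.

\begin{lemma}\label{lem:commutative}
Let $T$ be a commutative compactly generated locally compact ring, with a closed nilpotent ideal $N$ such that $T/N$ has a compact open ideal.  Then $T$ has an open ideal $I$ such that $I^n$ is relatively compact for some $n \ge 1$.
\end{lemma}

\begin{proof}
We use induction on the least $c$ such that $N^c = 0$; the case $c=1$ is clear.  Let $c \ge 2$ and $M = \ol{N^{c-1}}$, so that $M^2=0$.  The inductive hypothesis for $T/M$ gives an open ideal $I_1$ of $T$, an integer $n$ and a closed ideal $J \supseteq M$, such that $I_1^n \subseteq J$ and $J/M$ is compact.

Let $S$ be a compact generating set of $T$, and choose a compact symmetric neighbourhood $Q$ of $0$ in $J$ such that $J = Q+M$.  Let $E$ be the ideal of $T$ generated by the compact set
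\[
F = M \cap \bigl( ((Q+Q) \cup (S \cdot Q)) - Q \bigr).
\]
Then $Q+Q$ and $S \cdot Q$ are contained in $Q+F$.  So $J' = Q+E$ is an ideal of $T$, and it is open in $J$.

We claim that $(J')^2$ is relatively compact.  The ideal $JE$ is generated as a group by $J \cdot F$, which is the union of the subgroups $Jx$ for $x \in F$.  Since $MF=0$, we have $J \cdot F = Q \cdot F$, which is compact.  By Lemma~\ref{lem:span}, $K = \ol{JE}$ is a compact ideal.  The set $J' \cdot J'$ is also a union of subgroups, and it has the same image in $T/K$ as the compact set $Q \cdot Q$.  The claim follows from Lemma~\ref{lem:span} applied in $T/K$.

Products of $n$ elements of $I_1$ lie in $J$.  By continuity, there is a neighbourhood $O$ of $0$ in $I_1$ such that all products of $n$ elements of $O$ lie in $J'$.  Let $I$ be the ideal generated by $O$.  Then $I$ is open, and $I^n \subseteq J'$ because $T$ is commutative.  Hence $I^{2n}$ is relatively compact.
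\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:commutative}]
Let $f: R \rightarrow T$ be a model as in Theorem~\ref{intro:structure}, with $T$ compactly generated and $T/N \cong A \times B$.  By density $T$ is commutative.  Lift the identity of $A$ to an idempotent $e$ of $T$.  Then $T \cong T_1 \times T_2$, where $T_1 = eT$ and $T_2$ is the annihilator of $e$, and we have
\[
T_1/(N \cap T_1) \cong A, \qquad T_2/(N \cap T_2) \cong B.
\]
So $T_1$ is classical.  The ring $T_2$ is compactly generated, being a quotient of $T$; by Lemma~\ref{lem:commutative}, it has an open ideal $I_2$ such that $I_2^n$ is relatively compact for some $n$.

Write $f = (f_1,f_2)$, so that each $f_i: R \rightarrow T_i$ is a model.  Choose compact symmetric neighbourhoods $W_i$ of $0$ in $T_i$, with $I_2^n \subseteq W_2 \subseteq I_2$.  Put $\Lambda = f_1\inv(W_1)$, $Y = f_2\inv(W_2)$ and $I = f_2\inv(I_2)$.  Then $Y$ is an approximate subring with $I^n \subseteq Y \subseteq I$, and $\Lambda \cap Y = f\inv(W_1 \times W_2)$ is commensurable with $X$.
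\end{proof}

We finish with the example mentioned in the introduction, which shows how much can be hidden in the nilpotent ideal when $X$ is degenerate.

\begin{example}\label{ex:wild}
Let $\Gamma$ be a group with a finite symmetric generating set $F$, acting on a set $\Xi$.  Regard $V = \bF_p[\Xi]$ as an $\bF_p[\Gamma]$-bimodule, with $\Gamma$ acting trivially on the right, and form the ring $\bF_p[\Gamma] \oplus V$ with $V^2 = 0$.  Let $\Xi_0 \subseteq \Xi$ be almost invariant, meaning that $\gamma\Xi_0 \setminus \Xi_0$ is finite for all $\gamma \in \Gamma$.  Then
\[
\bF_p[\Xi_0] \cup F \cup (-F)
\]
is an approximate subring.  Two choices of $\Xi_0$ give commensurable approximate subrings if and only if they differ by a finite set.  In particular, every clopen subset of the space of ends of a Schreier graph of $\Gamma$ gives its own commensurability class.
\end{example}

\end{document}
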